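\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Discrete CMC surfaces in $\mathbb{R}^3$ with unduloid ends.\\
A classification of discrete trinoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the discrete isothermic CMC surfaces in $\R^3$ of genus zero with three ends asymptotic to discrete unduloids. They exist exactly when the mesh satisfies a parity condition and the necksizes satisfy the spherical triangle inequalities of the smooth theory. The mesh need not be fine and the necks need not be small. The trinoids correspond to the factorizations of an explicit $3\times3$ matrix polynomial, and we count them. All necksizes of smooth triunduloids occur, and for an open set of necksizes we obtain properly embedded polyhedral surfaces. The method also gives discrete CMC surfaces with any number $k\ge3$ of ends.
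\end{abstract}

\section{Introduction}

Gro\ss e-Brauckmann, Kusner and Sullivan \cite{GKS} classified the Alexandrov embedded CMC surfaces in $\R^3$ of genus zero with three ends. Three numbers are the necksizes of such a surface if and only if they are the side lengths of a spherical triangle. This is one of the main applications of the Lawson correspondence, and the first one that Bobenko and Romon \cite{BR} name as a motivation for their discrete Lawson correspondence.

Discrete isothermic CMC surfaces go back to \cite{BP,HHP}. The known examples include Delaunay surfaces \cite{BP,H1,BHRS}, surfaces obtained from discrete holomorphic maps \cite{H2}, and bubbletons \cite{CLO}. To our knowledge, no net in this class with more than two Delaunay ends has been shown to exist. The proof in \cite{GKS} depends on the maximum principle and on curvature estimates, which are not available for these nets.

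Our main result, Theorem~\ref{thm:main}, is a classification of discrete trinoids. They exist under the same inequalities as in the smooth case, together with a parity condition on the mesh. We determine their number, and show that they have a mirror plane when this number is finite and the mesh is symmetric. The main intermediate result is Theorem~\ref{thm:ends}: a closed polygon bounds an unduloid end if and only if its monodromy has the same trace as that of a rotational polygon. This reduces the problem to algebra. We then realize all possible necksizes (Theorem~\ref{thm:necks}), and construct embedded trinoids (Theorem~\ref{thm:embedded}) and surfaces with more ends (Theorem~\ref{thm:knoids}). The nets that we classify may have self-intersections, and we do not determine in general which of them are embedded.

The use of the three monodromy traces comes from the loop group construction of smooth trinoids \cite{SKKR,DW}, and that of Darboux transformations at points of reducible monodromy from \cite{KSS}. The linear Lax pair of Section~\ref{sec:loop} is that of the skew parallelogram nets in \cite{HSS}; see also \cite{HHP,PSW}. Factorizations of positive matrix polynomials were studied in \cite{BPSV}, and counted by means of quadratic forms in \cite{HS} when the determinant is square free. Our determinant is never square free, so we carry out the count here. A different discretization, based on ring patterns, is used to construct CMC surfaces in \cite{BHS}.

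\medskip
We follow the notation of \cite{BR}. The vertices of a face are $F,F_1,F_{12},F_2$, and $\dd F_{xy}=F_y-F_x$ on an edge $xy$. We identify $\R^3$ with $\Im\HH$ and represent quaternions by complex matrices,
\begin{equation}\label{eq:matrices}
\qi=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
\qj=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\qk=\begin{pmatrix}-i&0\\0&i\end{pmatrix}.
\end{equation}
Thus a polynomial $P\in\HH[t]$ can be evaluated at complex $t$. We write $\bar P$ for its quaternionic conjugate, $\langle P,Q\rangle=\Re(\bar PQ)\in\R[t]$, and $|P|^2=\langle P,P\rangle=\det P$. A \emph{motion} is an orientation preserving isometry of $\R^3$.

\section{The smooth theory}

We normalize $H=1$. An unduloid is determined by its \emph{necksize} $\nu\in(0,\pi]$, the length of its shortest parallel circle. The cylinder has $\nu=\pi$. A \emph{triunduloid} is an Alexandrov embedded CMC surface of genus zero with three labelled ends. It has a mirror plane, and its ends converge exponentially to unduloids \cite{KKS}.

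\begin{theorem}[\cite{GKS}]\label{thm:smooth}
Triunduloids modulo motions correspond bijectively to ordered triples of distinct points of $\mathbb{S}^2$ modulo rotations. The distances between the points are the necksizes. In particular $\nu_1,\nu_2,\nu_3\in(0,\pi]$ occur as necksizes if and only if
\begin{equation}\label{eq:triangle}
\nu_1+\nu_2+\nu_3\le2\pi,\qquad \nu_j\le\nu_k+\nu_l\quad\text{for }\{j,k,l\}=\{1,2,3\}.
\end{equation}
\end{theorem}

The three points are the Hopf projections of the boundary circles of the minimal surface in $\mathbb{S}^3$ that corresponds to half of the triunduloid. In the loop group description with spectral parameter $\lambda$, the inequalities \eqref{eq:triangle} express that three monodromies with prescribed traces are unitary at $\lambda^2=-1$ \cite{SKKR}. These facts serve only for comparison and are not used below.

\section{Discrete CMC surfaces with unduloid ends}

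\subsection{CMC nets}

A \emph{mesh} is an oriented surface glued from quadrilaterals. Its vertices are coloured black and white so that neighbours have different colours. Each edge $e$ has a \emph{label} $r_e>0$, and opposite edges of a face have equal labels. Every face has two \emph{horizontal} edges, with $r_e<1$, and two \emph{vertical} edges, with $r_e>1$.

\begin{definition}
A \emph{CMC net} on a mesh is a pair of maps $F$ and $N$ from the vertices to $\R^3$ and $\mathbb{S}^2$ with the following properties, where $F^*=F+N$.
\begin{itemize}
\item[\textup{(C1)}] On an edge $xy$ with label $r$ we have $\dd F\ne0$, the vector $N_y$ is the mirror image of $N_x$ in the plane $\dd F^\perp$, and $\dd F^*=(r^2-1)\dd F/|\dd F|^2$.
\item[\textup{(C2)}] A face with labels $r_1,r_2$ has the cross ratio
$\operatorname{cr}(F,F_1,F_{12},F_2)=(r_1^2-1)/(r_2^2-1)$.
\end{itemize}
\end{definition}

These are the nets of \cite{BP,HHP,BR}, and $r^2-1$ is the edge labelling of \cite{BR}. The faces are convex and inscribed in circles, possibly of infinite radius. The parallel net $F^*$ is the Christoffel dual of $F$, so the Steiner formula gives $H=1$. The mirror condition in (C1) follows from the formula for $\dd F^*$ unless $N_x=N_y$.

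\subsection{Discrete unduloids}

An \emph{end} is a mesh $\Z_{2q}\times\{0,1,2,\dots\}$ whose oriented \emph{rings} $\Z_{2q}\times\{n\}$ are horizontal and whose vertical edges all have the same label $R>1$. A ring of a CMC net is \emph{rotational} if, up to a motion, it is obtained from
\begin{equation}\label{eq:standard}
F=z\qk+a\qi,\qquad F^*=(z+h)\qk-b\qi,\qquad a,b>0,\quad (a+b)^2+h^2=1,
\end{equation}
by successive positive rotations about $\qk$ through angles $2\varphi_e\in(0,\pi)$ with sum $2\pi$. By (C1) its labels satisfy $1-r_e^2=4ab\sin^2\varphi_e$. With $\kappa^2=1-4ab=(a-b)^2+h^2$ this reads
\begin{equation}\label{eq:labels}
r_e^2=\cos^2\varphi_e+\kappa^2\sin^2\varphi_e,\qquad
0<\varphi_e<\frac\pi2,\qquad\sum_e\varphi_e=\pi,\qquad0\le\kappa<1.
\end{equation}
We call the labels of a ring \emph{admissible} if \eqref{eq:labels} has a solution. For fixed $r_e$ the angle $\varphi_e$ increases strictly with $\kappa$, so the solution is unique. Note that $\kappa<r_e<1$.

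A \emph{discrete unduloid} is a CMC net on an end whose rings are rotational, with common oriented axis and common meridian half-planes, and with $z$ strictly increasing. It is an embedded polyhedral surface. Its \emph{necksize} is
\begin{equation}\label{eq:necksize}
\nu=\pi-\sum_e\arctan(\kappa\tan\varphi_e)=\sum_e\omega_e\in(0,\pi],
\qquad\cos\omega_e=\frac{r_e^2+\kappa}{(1+\kappa)r_e}.
\end{equation}
It depends only on the labels. On the narrowest rotational ring, where $h=0$ and $a=(1-\kappa)/2$, the edge $F_xF_y$ is seen from $F^*_x$ under the angle $\omega_e$. For fine rings $\nu$ tends to the circumference $\pi(1-\kappa)$ of the neck.

\begin{lemma}\label{lem:eight}
Let three rings have admissible labels. If the first two have no common edge and the third runs through all their edges, then $\nu_3>\nu_1+\nu_2$.
\end{lemma}

\begin{proof}
The condition $\sum\varphi_e=\pi$ forces $\kappa_3<\kappa_1,\kappa_2$, and $\omega_e$ decreases strictly with $\kappa$.
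\end{proof}

\subsection{Discrete $k$-noids}

Let $K$ be a finite connected bipartite graph in the oriented sphere, with $k$ faces, valences at least $2$, and labels $r_e<1$. Attaching an end along the boundary of each face gives a mesh with \emph{core} $K$. The orientation of the sphere orients all rings. Vertices of valence greater than $4$ in this mesh are \emph{umbilics}. We always assume that no two umbilics are adjacent, and that the labels of every end are admissible, as they must be on an unduloid.

For $k=3$ the existence of a core is automatic. Consider a mesh on the thrice punctured sphere, with valences at least $4$, which consists of three ends outside a compact set. The horizontal midlines of its faces form closed curves. On a region bounded by such curves, Euler's formula says that $\sum(4-\text{valence})$ is four times the Euler characteristic. So none of these curves bounds a disc, and each cuts off one puncture and no umbilic. Hence every face lies in one of three maximal half-cylinders, and what remains is a core. By Euler's formula it is a figure eight, a dumbbell, or a \emph{theta graph}, which consists of three arcs joining two umbilics.

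\begin{definition}\label{def:knoid}
A CMC net on an end is an \emph{unduloid end} if
\begin{itemize}
\item[\textup{(E1)}] it does not fold back, that is, the rings $n$ and $n+2$ never coincide;
\item[\textup{(E2)}] $|F-F^\infty|+|N-N^\infty|\to0$ as $n\to\infty$, for some discrete unduloid $(F^\infty,N^\infty)$ on this end.
\end{itemize}
A \emph{$k$-noid} is a CMC net on a mesh as above whose $k$ ends are unduloid ends. For $k=3$ we call it a \emph{trinoid}.
\end{definition}

The rings of an unduloid turn positively about the direction in which it recedes. So the definition requires $N$ to coorient all ends consistently.

\section{Loop group description}\label{sec:loop}

\subsection{Quaternionic polynomials}

For $V\in\R^3\setminus\{0\}$ let $\ell(V)\subset\C^2$ be the kernel of $1+iV/|V|$. The image of this matrix is $\ell(-V)$. On each sphere $|V|=\rho$, the map $\ell$ is a diffeomorphism onto $\C P^1$. The next lemma is standard \cite{GM,HSS}.

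\begin{lemma}\label{lem:factor}
Let $P\in\HH[t]$ and $E,V\in\R^3\setminus\{0\}$.
\begin{itemize}
\item[\textup{(a)}] $1+tV$ is a right factor of $P$ if and only if $P(i/|V|)\,\ell(V)=0$.
\item[\textup{(b)}] If $P(0)=1$ and $|P|^2=\prod_{e=1}^m(1+r_e^2t^2)$, then $P=(1+tE_m)\cdots(1+tE_1)$ with $E_e\in\R^3$ and $|E_e|=r_e$. This factorization is unique if $P(i/r_e)\ne0$ for all $e$.
\item[\textup{(c)}] If $|E|\ne|V|$, the equation $(1+tV')(1+tE)=(1+tE')(1+tV)$ has a unique solution $E',V'\in\R^3$. It satisfies $|E'|=|E|$, $|V'|=|V|$, and
\[
E+V'=(|V|^2-|E|^2)(E-V)^{-1},\qquad \ell(V')=(1+iE/|V|)\,\ell(V).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $P=Q(1+tV)+C$ with $C\in\HH$. A quaternion with nontrivial kernel is zero, which gives (a). Part (b) follows by induction, since $\det P(i/r_1)=0$. In (c), eliminating $E'=V'+E-V$ leaves $V'(E-V)=(E-V)V$. So $V'$ and $E'$ are the conjugates of $V$ and $E$ by $E-V$, and $(E+V')(E-V)=E^2-V^2$. For the last formula, evaluate the equation at $t=i/|V|$.
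\end{proof}

\subsection{Discrete CMC nets and flat nets}

A map $G$ from the vertices of a mesh to $\R^3$ is a \emph{flat net} if $|\dd G|=r_e$ on each edge $e$ and the Lax matrices $\LL_{xy}=1+t\dd G_{xy}$ satisfy $\LL_{1,12}\LL_{01}=\LL_{2,12}\LL_{02}$ on each face. The \emph{transport} along a path is the product of its Lax matrices. Reversing the path conjugates the transport. A field of lines $\ell_x\subset\C^2$ is \emph{parallel at $t_0$} if $\LL_{xy}(t_0)\ell_x=\ell_y$ on all edges.

Let $\rho$ differ from all labels, and let $V_x$ be vectors of length $\rho$. By Lemma~\ref{lem:factor}(c), $\ell(V)$ is parallel at $i/\rho$ if and only if the Lax matrices $\LL'$ of $G'=G+V$ satisfy
\begin{equation}\label{eq:darboux}
(1+tV_y)\LL_{xy}=\LL'_{xy}(1+tV_x).
\end{equation}
Then $G'$ is a flat net, the \emph{Darboux transform} of $G$ at $i/\rho$. The inverse transformation is given by $-V$. The same definitions apply to a graph without faces.

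Given $(F,N)$, put
\[
(G,Z)=(F,N)\ \text{ at black vertices},\qquad (G,Z)=(F^*,-N)\ \text{ at white vertices}.
\]

\begin{theorem}[cf.\ \cite{HHP,HSS}]\label{thm:lax}
The pair $(F,N)$ is a CMC net if and only if $G$ is a flat net and $\ell(Z)$ is parallel at $t=i$.
\end{theorem}

\begin{proof}
Let $x$ be black and $d=\dd F_{xy}$. Equation \eqref{eq:darboux} with $V=Z$ reads
\begin{equation}\label{eq:normalface}
(1-tN_y)\bigl(1+t(d+N_y)\bigr)=\bigl(1+t(d-N_x)\bigr)(1+tN_x),
\end{equation}
which amounts to $-N_yd=dN_x$. For $d\neq0$ this is the mirror condition, and $d\ne0$ follows from $|d+N_y|=r\ne1$. Under the mirror condition $\dd F^*=(|d+N_y|^2-1)\,d/|d|^2$. So (C1) holds if and only if $|\dd G|=r$ and $\ell(Z)$ is parallel.

Assume (C1), and consider a face with black base vertex. Put $d_j=F_j-F$. Then $G_1-G_2=(r_2^2-1)d_2^{-1}-(r_1^2-1)d_1^{-1}$. By Lemma~\ref{lem:factor}(c), the face is flat if and only if
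\[
(r_2^2-r_1^2)(F_{12}-F)^{-1}=(r_2^2-1)d_2^{-1}-(r_1^2-1)d_1^{-1}.
\]
This is (C2) after an inversion with centre $F$.
\end{proof}

Up to scalar factors, $\LL$ is gauge equivalent to the Lax pair of \cite{BP,BR}, with $\lambda=e^{i\gamma}$ and $t=-\tan\gamma$. In particular $t=\infty$ corresponds to $\lambda^2=-1$.

\subsection{The monodromy of rotational rings}\label{sec:rot}

Fix admissible labels on a ring with $2q$ edges. We put $y=t^2$ and
\[
A^2=1+y,\qquad B^2=1+\kappa^2y,\qquad\eta=AB,\qquad D=\prod_e(1+r_e^2y).
\]
Since the number of edges is even, the formula
\[
\prod_e(A\cos\varphi_e+iB\sin\varphi_e)=-T+i\eta S
\]
defines real polynomials $T$ and $S$ in $y$, of degrees at most $q$ and $q-1$. They satisfy
\begin{equation}\label{eq:DTS}
D-T^2=\eta^2S^2.
\end{equation}
For $y>-1$ we have
\begin{equation}\label{eq:theta}
T=-\sqrt D\cos\theta,\quad \eta S=\sqrt D\sin\theta,\qquad
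\theta(y)=\sum_e\arctan\Bigl(\sqrt{\tfrac{1+\kappa^2y}{1+y}}\,\tan\varphi_e\Bigr).
\end{equation}
The function $\theta$ decreases strictly, and
\begin{equation}\label{eq:thetavalues}
\theta=q\pi-O(\sqrt{1+y})\ \text{ as }y\to-1,\qquad\theta(0)=\pi,\qquad\theta(\infty)=\pi-\nu.
\end{equation}
So $S$ vanishes at $y=0$ and at $q-2$ points $y=-\sigma^2$ with $0<\sigma<1$. By its degree it has no other zeros, and these are simple. We call the points $t=i\sigma$ \emph{resonances}. Since $\kappa<r_e<1$, equation \eqref{eq:DTS} also shows that
\begin{equation}\label{eq:Tnonzero}
T\ne0\quad\text{at }t=i/r_e.
\end{equation}

The \emph{monodromy} $M$ of a closed polygon $G$ with edge lengths $r_e$ is the transport around it. Its real part does not depend on the base vertex, and is preserved by Darboux transformations. If $\Re M=T$, we write
\[
M=T+SY,\qquad \Re Y=0,\qquad|Y|^2=\eta^2.
\]
The rational function $Y$ is bounded near each real point, so it can have poles only at the resonances and their complex conjugates. As $\eta^2$ has a simple zero at $t=i$, the matrix $Y(i)$ is nilpotent and nonzero. Hence $M(i)$ has exactly one eigenline, and $G$ determines $Z$, $F$ and $N$.

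\begin{lemma}\label{lem:rotational}
A ring is rotational if and only if $\Re M=T$ and $Y$ is a polynomial. At a black vertex in the position \eqref{eq:standard},
\begin{equation}\label{eq:Y}
Y=(\qk+tC)(1+tN)=\qk-2at\,\qj+t^2\bigl((h^2+b^2-a^2)\qk-2ah\,\qi\bigr),
\end{equation}
where $C=h+(b-a)\qj$.
\end{lemma}

Exchanging $F$ with $F^*$ and black with white preserves both $G$ and the class of rotational rings. So white vertices need no separate treatment.

\begin{proof}
Let the ring be rotational, and define $Y$ by \eqref{eq:Y}. Then $Y=-\bar Y=(1-tN)(\qk-t\bar C)$. On the first edge $xx'$ put $g=\cos\varphi+\qk\sin\varphi$. From $\dd G=h\qk-b\,g\qi g^{-1}-a\qi$ we get
\[
g^{-1}\LL_{xx'}=(1+tN)\cos\varphi-(\qk-t\bar C)\sin\varphi,
\]
and therefore $(1-tN_{x'})\LL_{xx'}=g(A^2\cos\varphi-Y\sin\varphi)$. On the next edge $x'x''$, equation \eqref{eq:normalface} shows that $\LL_{x'x''}(1+tN_{x'})$ is given by the same formula, with the angle of that edge and with $gYg^{-1}$ in place of $Y$. The product of all the $g$ is $-1$, so
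\[
A^{2q}M=-\prod_e(A^2\cos\varphi_e-Y\sin\varphi_e).
\]
Since $Y^2=-A^2B^2$, this is $M=T+SY$.

Conversely let $Y$ be a polynomial. Lemma~\ref{lem:factor}(a) gives $Y=(Y_0+tC)(1+tN)$ with a unit vector $N$ and $|Y_0+tC|^2=B^2$. Thus $|Y_0|=1$, $C\perp Y_0$ and $|C|=\kappa$. The condition $\Re Y=0$ says that $Y_0\in\R^3$, that $\Im C\perp N$, and that $h:=\Re C$ equals $\langle Y_0,N\rangle$. After a rotation, $Y_0=\qk$, $N=h\qk-\sqrt{1-h^2}\,\qi$, and $C=h+c\qj$ with $c^2=\kappa^2-h^2<1-h^2$. So $Y$ has the form \eqref{eq:Y} with $a,b>0$, and $M$ is the monodromy of a rotational ring. By \eqref{eq:Tnonzero} and Lemma~\ref{lem:factor}(b), the two rings have the same edges.
\end{proof}

\section{From the monodromy to the ends}

We now show that the condition $\Re M=T$ alone characterizes the polygons which bound unduloid ends.

\begin{theorem}\label{thm:ends}
Consider an end with admissible labels $r_e$ and any $R>1$. A closed polygon with edge lengths $r_e$ is ring $0$ of the flat net of an unduloid end if and only if $\Re M=T$. The unduloid end is then unique, and the convergence in \textup{(E2)} is exponential.
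\end{theorem}

We first describe the step from one ring to the next. Put $t_R=i/R$. The possible \emph{continuations} of a ring are its Darboux transforms at $t_R$, and these correspond to the eigenlines of $M(t_R)$.

\begin{lemma}\label{lem:poles}
Let $\Re M=T$, let $t_0=i/|V|$ with $|V|>1$, and put $Y'=(1+tV)Y(1+tV)^{-1}$.
\begin{itemize}
\item[\textup{(a)}] If $Y$ has no pole at $t_0$, then $Y'$ has none if and only if $\ell(V)$ is an eigenline of $Y(t_0)$.
\item[\textup{(b)}] If $Y$ has a pole at $t_0$, then $M(t_0)$ has exactly one eigenline. If this line is $\ell(V)$, then $Y'$ has no pole at $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eps=t-t_0$ and take a basis whose first vector spans $\ell(V)$. Then $1+tV=g\operatorname{diag}(\eps,1)$, with $g$ holomorphic and invertible at $t_0$. Conjugation by $\operatorname{diag}(\eps,1)$ acts by
\[
\begin{pmatrix}\alpha&\beta\\\gamma&-\alpha\end{pmatrix}\longmapsto
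\begin{pmatrix}\alpha&\eps\beta\\\gamma/\eps&-\alpha\end{pmatrix}.
\]
This gives (a). In (b) we apply it to $SY$. This matrix is nonzero at $t_0$ and has determinant $O(\eps^2)$, so it has exactly one eigenline at $t_0$. If that line is $\ell(V)$, then $\alpha=O(\eps)$ and $\beta(t_0)\ne0$, hence $\gamma=O(\eps^2)$. Thus $SY'$ vanishes at the simple zero $t_0$ of $S$.
\end{proof}

Call a ring with $\Re M=T$ \emph{regular} if $Y$ has no pole at $t_R$. This is automatic unless $t_R$ is a resonance. By Lemma~\ref{lem:poles}, an irregular ring has exactly one continuation, and it is regular. A regular ring has exactly two regular continuations, one for each eigenvalue $\pm i\eta(t_R)\ne0$ of $Y(t_R)$. If $V$ belongs to one eigenvalue, then the inverse step $-V$ belongs to the other, because $\ell(-V)$ is the image of $1+t_RV$.

\begin{lemma}\label{lem:step}
The two regular continuations of a rotational ring are rotational, with the same axis and meridian half-planes. One increases $z$ and the other decreases it. The eigenvalue of the first depends only on the labels.
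\end{lemma}

\begin{proof}
In the position \eqref{eq:standard} we look for $F'=(z+\delta)\qk+a'\qi$ with
\begin{equation}\label{eq:step}
|F'-F|^2=(R^2-1)\,a'/b,\qquad|F'-F^*|=R.
\end{equation}
The first equation describes a circle in the half-plane $a'>0$. It meets the line $\delta=0$ once with $a'<a$ and once with $a'>a$. At these two points
\[
|F'-F^*|^2-R^2=(a'-a)(a'+a)(a'+b)/a'
\]
has opposite signs. So \eqref{eq:step} has exactly one solution with $\delta>0$ and one with $\delta<0$. For either solution put $F'^*=F^*+(b/a')(F'-F)$. By \eqref{eq:step}, (C1) holds on the new edge. Moreover $b'=ab/a'$, so rotation produces a rotational ring with the same labels. The faces are isosceles trapezoids with cross ratio $-4aa'\sin^2\varphi_e/|F'-F|^2=(r_e^2-1)/(R^2-1)$. We have thus found both regular continuations.

The solution with $\delta>0$ depends continuously on the point $(b-a,h)$, which ranges over a circle of radius $\kappa$. Hence its eigenvalue is constant. Exchanging $F$ and $F^*$ preserves the sign of $\delta$, so the colour of the base vertex plays no role.
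\end{proof}

We call this eigenvalue \emph{outgoing}, and use the same word for every step between regular rings that belongs to it. The discrete unduloids are exactly the nets obtained from rotational rings by outgoing steps. By compactness $\delta$ is bounded below, so $z\to\infty$.

On an unduloid, the two eigenlines of $Y(t_0)$ at a resonance $t_0\ne t_R$ form parallel fields. The next lemma shows that one of them attracts all other parallel fields.

\begin{lemma}\label{lem:attract}
Let $t_0\ne t_R$ be a resonance. Every line field on a discrete unduloid which is parallel at $t_0$ converges exponentially, as $n\to\infty$, to one of the two eigenline fields of $Y(t_0)$.
\end{lemma}

\begin{proof}
At $t_0$ the transports along parts of rings and their inverses are uniformly bounded. So it suffices to consider one meridian, which we place in the plane spanned by $\qi$ and $\qk$. Let $\Phi_n$ be the transport along its first $n$ edges, and let $Y_n=\Phi_nY_0\Phi_n^{-1}$ be the polynomial $Y$ at its vertex $n$. Consider the slit half-plane
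\[
\Omega=\{\Im t>0\}\setminus\{i\sigma:1\le\sigma\le1/\kappa\}.
\]
The function $\eta$ is single valued on $\Omega$, and we choose its sign so that $i\eta(t_R)$ is outgoing. Put
\[
\Pi_n^\pm=\frac{i\eta\pm Y_n}{2i\eta},\qquad\Phi_n^\pm=\Phi_n\Pi_0^\pm.
\]
Below, $c$ denotes constants independent of $n$ and $t$. The two spectral projections $\Pi_n^\pm$ have the same operator norm $\|\Pi_n\|\ge1$, the reciprocal of the sine of the angle between the eigenlines. By \eqref{eq:Y}, $|\eta|\,\|\Pi_n\|\le c|t+i|^2$. Computing $\det\Phi_n$ in bases of unit eigenvectors gives
\begin{equation}\label{eq:product}
\|\Phi_n^+\|\,\|\Phi_n^-\|=|\det\Phi_n|\,\|\Pi_0\|\,\|\Pi_n\|,\qquad\det\Phi_n=(1+R^2t^2)^n.
\end{equation}

The function
\[
u_n=\log\frac{|\eta|^2\,\|\Phi_n^+\|^2}{|t+i|^4\,|\det\Phi_n|}
\]
is subharmonic on $\Omega\setminus\{t_R\}$ and bounded above near $\infty$. For real $t$ the matrix $\Phi_n$ is a multiple of a unitary matrix, so $u_n\le c$. On the slit, \eqref{eq:matrices} and \eqref{eq:Y} show that $\Phi_n$ is real and $Y_0$ is purely imaginary, while $i\eta$ is real. There $\Phi_n^-$ is the complex conjugate of $\Phi_n^+$, and \eqref{eq:product} again gives $u_n\le c$. Finally, $\Phi_n^+$ is a product of $n$ factors $\LL\Pi^+$, each of which vanishes at $t_R$. Hence $u_n-n\log|t-t_R|$ is bounded above near $t_R$.

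Let $g>0$ be the Green function of $\Omega$ with pole $t_R$. The maximum principle yields $u_n\le c-ng$. Together with \eqref{eq:product} this gives
\[
\|\Phi_n^+(t_0)\|\le c\,e^{-ng(t_0)}\,\|\Phi_n^-(t_0)\|.
\]
So every parallel field other than the image of $\Pi^+$ converges exponentially to the image of $\Pi^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
On an unduloid end $\Re M$ is independent of $n$, and it equals $T$ by (E2) and Lemma~\ref{lem:rotational}. By (E1) every ring $n\ge1$ has two different continuations, so it is regular. Again by (E1), all steps between regular rings have the same eigenvalue, and by (E2) it is the outgoing one. If ring $0$ is irregular, the first step is forced. This proves necessity and uniqueness.

Conversely let $\Re M=T$. Take the forced step if ring $0$ is irregular, and outgoing steps from then on. This gives a flat net $G$ satisfying (E1). The eigenline of $M(i)$ extends to a parallel field, so by Theorem~\ref{thm:lax} we have a CMC net. To prove (E2) we may assume that ring $0$ is regular.

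Let $t_1,\dots,t_p$ be the resonances at which $Y$ has poles. They differ from $t_R$. By Lemma~\ref{lem:poles}(b), successive Darboux transformations of the whole net at these points remove all poles. By \eqref{eq:darboux} they preserve the eigenvalues of the steps. By Lemmas~\ref{lem:rotational} and~\ref{lem:step}, the result $(G^0,Z^0)$ is an unduloid.

The inverse transformations are determined by line fields $\ell_1,\dots,\ell_p$ on $G^0$, parallel at $t_1,\dots,t_p$. Each transformation uses one of the fields and carries the others along by the invertible matrices $1+t_aV$. Consequently
\[
(G_x-G^0_x,\,Z_x)=f\bigl(\ell_1(x),\dots,\ell_p(x),Z^0_x\bigr),
\]
where $f$ is a smooth map on the compact manifold $(\C P^1)^p\times\mathbb{S}^2$ and does not depend on $x$.

Replace each $\ell_a$ by its limit from Lemma~\ref{lem:attract}, and let $(G^\infty,Z^\infty)$ be the corresponding transform of $(G^0,Z^0)$. Its steps are outgoing, and by Lemma~\ref{lem:poles}(a) its $Y$ is a polynomial. So it is an unduloid. Since $f$ is Lipschitz, $G-G^\infty$ and $Z-Z^\infty$ decay exponentially.
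\end{proof}

\begin{remark}\label{rem:core}\em
By Theorems~\ref{thm:lax} and~\ref{thm:ends}, the $k$-noids on a mesh correspond bijectively to the maps $G\colon K\to\R^3$ with edge lengths $r_e$ that have two properties. The monodromy around face $j$ has real part $T_j$ for every $j$, and there is a line field on $K$ that is parallel at $t=i$. Here and below, the index $j$ marks the quantities of Section~\ref{sec:rot} for end $j$.
\end{remark}

\section{The classification of discrete trinoids}

\subsection{Existence, number and symmetry}

Suppose that the core is a theta graph, with arcs of $m_1,m_2,m_3$ edges, and put $m=m_1+m_2+m_3$. From now on $\{j,k,l\}=\{1,2,3\}$. We number the ends so that end $j$ is bounded by the arcs $k$ and $l$. Let $D_k$ now denote the product of $1+r_e^2y$ over the arc $k$, so that end $j$ has $D=D_kD_l$. Define
\[
\Gamma=\begin{pmatrix}D_1&T_3&T_2\\T_3&D_2&T_1\\T_2&T_1&D_3\end{pmatrix},\qquad\Delta=\det\Gamma\in\R[y].
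\]

\begin{theorem}\label{thm:main}
Consider a mesh with three ends, with necksizes $\nu_1,\nu_2,\nu_3$.
\begin{itemize}
\item[\textup{(a)}] It carries a trinoid if and only if its core is a theta graph with $m_1,m_2,m_3$ odd and the spherical triangle inequalities \eqref{eq:triangle} hold.
\item[\textup{(b)}] In this case $\Delta$ has $m-7$ zeros in $(-1,0)$, counted with multiplicity, and each is simple, double or fourfold. Suppose that $\mu_1$ are simple, $\mu_2$ are double and none is fourfold. Then the number of trinoids modulo motions is
\[
4\cdot2^{\mu_1}3^{\mu_2}
\]
if all inequalities \eqref{eq:triangle} are strict, and half of this otherwise. For simple zeros and strict inequalities it is $2^{m-5}$. If there is a fourfold zero, the number is infinite.
\item[\textup{(c)}] If the number is finite and the labels of each arc read the same in both directions, then every trinoid has a mirror plane.
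\end{itemize}
\end{theorem}

We will use two identities. The first holds for any symmetric matrix:
\begin{equation}\label{eq:jacobi}
D_k\Delta=(D_kD_l-T_j^2)(D_kD_j-T_l^2)-(D_kT_k-T_jT_l)^2.
\end{equation}
The second follows from \eqref{eq:theta} and holds for $y>-1$:
\begin{equation}\label{eq:cosines}
\Delta=-4D_1D_2D_3\prod_{a=0}^3\cos\frac{\Theta_a}2,\qquad
\Theta_0=\theta_1+\theta_2+\theta_3,\quad\Theta_j=\theta_k+\theta_l-\theta_j.
\end{equation}
By \eqref{eq:thetavalues}, as $y$ goes from $0$ to $-1$, the function $\Theta_0$ goes from $3\pi$ to $m\pi$, and $\Theta_j$ goes from $\pi$ to $m_j\pi$. Since $K$ is bipartite, the $m_j$ all have the same parity.

\begin{lemma}\label{lem:gram}
If the $m_j$ are even, there is no trinoid. If they are odd, the trinoids modulo motions correspond bijectively to the triples $P_1,P_2,P_3\in\HH[t]$ with Gram matrix $\Gamma$, modulo $SO(4)$.
\end{lemma}

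\begin{proof}
We use Remark~\ref{rem:core}. Let $P_k$ be the transport along arc $k$ from the first umbilic to the second. Then $|P_k|^2=D_k$, and the trace conditions read $\langle P_k,P_l\rangle=T_j$. At $t=i$ the matrices $\Im(\bar P_1P_2)$ and $\Im(\bar P_1P_3)$ are nonzero and nilpotent. A parallel field exists if and only if they have the same kernel, that is, if and only if their scalar product $D_1T_1-T_2T_3$ vanishes. By \eqref{eq:jacobi} this means $\Delta(-1)=0$. By \eqref{eq:cosines}, this holds exactly when the $m_j$ are odd.

Conversely let a triple have Gram matrix $\Gamma$. By \eqref{eq:theta},
\[
|P_k-P_l|^2=(\sqrt{D_k}-\sqrt{D_l})^2+2\sqrt{D_kD_l}\,(1+\cos\theta_j)=O(t^4).
\]
So the $P_k$ agree up to $O(t^2)$. Using $SO(4)$ we arrange $P_k(0)=1$, and the remaining freedom is a rotation of $\R^3$. By \eqref{eq:Tnonzero} and Lemma~\ref{lem:factor}(b), $P_k$ is the transport along a unique polygon that starts at $0$ and has the edge lengths of arc $k$. All three polygons end at the common coefficient of $t$.
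\end{proof}

From now on the $m_j$ are odd. They are at least $3$, because the umbilics are not adjacent. For a triple to exist, $\Gamma$ must be positive semidefinite for all real $t$. The point of the next lemma is that it suffices to check this at $t=\infty$.

\begin{lemma}\label{lem:zeros}
There are $y_1,\dots,y_{m-7}\in(-1,0)$ such that
\begin{equation}\label{eq:Delta}
\Delta=y^4(1+y)^2(c_0+c_1y)\prod_{a=1}^{m-7}(y-y_a).
\end{equation}
The inequalities \eqref{eq:triangle} hold if and only if $c_1\ge0$, and all are strict if and only if $c_1>0$. If they hold, then:
\begin{itemize}
\item[\textup{(i)}] $c_0>c_1$, and $\kappa_j^2c_0\ge c_1$ for all $j$;
\item[\textup{(ii)}] $\Gamma$ is positive semidefinite for all real $t$;
\item[\textup{(iii)}] each $y_a$ has multiplicity $1$, $2$ or $4$;
\item[\textup{(iv)}] the invariant factors of $\Gamma$ vanish to the orders $(0,1,1)$ at $y=-1$, to the orders $(0,2,2)$ at a fourfold $y_a$, and to the orders $(0,0,\mu)$ at any other zero $y\ne0$ of multiplicity $\mu$.
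\end{itemize}
\end{lemma}

\begin{proof}
The four cosines in \eqref{eq:cosines} are analytic for $y>-1$ and not constant, so $\Delta\not\equiv0$. Each vanishes at $y=0$ and is $O(\sqrt{1+y})$ at $y=-1$. Hence $y^4(1+y)^2$ divides $\Delta$. In $(-1,0)$ the function $\Theta_0$ takes the values $5\pi,7\pi,\dots,(m-2)\pi$, and $\Theta_j$ takes the values $3\pi,5\pi,\dots,(m_j-2)\pi$. This gives
\[
\frac{m-5}2+\sum_j\frac{m_j-3}2=m-7
\]
further zeros, counted with multiplicity. Since $\deg\Delta\le m$, we obtain \eqref{eq:Delta}.

As $y\to\infty$ we have $T_j/\sqrt{D_kD_l}\to\cos\nu_j$. So $c_1$ is a positive multiple of the determinant of the symmetric matrix with diagonal entries $1$ and off-diagonal entries $\cos\nu_j$. This determinant is nonnegative exactly when three unit vectors with mutual angles $\nu_j$ exist, which is \eqref{eq:triangle}. It vanishes exactly when they lie on a great circle, which is the case of equality.

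Assume \eqref{eq:triangle}. If $\kappa_j=0$, then $\nu_j=\pi$ and $c_1=0$. If $\kappa_j>0$, we evaluate at $y=-1/\kappa_j^2$. There $D_kD_l=T_j^2$ by \eqref{eq:DTS}, so $D_k\Delta\le0$ by \eqref{eq:jacobi}. Also $D_k<0$, since it has an odd number of negative factors $1-r_e^2/\kappa_j^2$. Hence $\Delta\ge0$ at this point. As $m-7$ is even, we get $\kappa_j^2c_0\ge c_1$. Not all $\kappa_j$ vanish, and $(c_0,c_1)\ne(0,0)$. This gives (i). It follows that $\Delta\ge0$ for $y\ge0$. The other principal minors are nonnegative by \eqref{eq:DTS}, which gives (ii).

By (i), $\Delta$ has exactly $m-7$ zeros in $(-1,0)$. So each cosine has only simple zeros there, and the multiplicity of $y_a$ is the number of vanishing cosines. If three vanish, so does the fourth, because $\Theta_0=\Theta_1+\Theta_2+\Theta_3$. This is (iii).

At a zero $y_a$, all four cosines vanish if and only if all $\theta_j$ lie in $\pi\Z$. If they do not, some minor $D_kD_l\sin^2\theta_j$ is nonzero, and $\Gamma$ has rank $2$. If they do, all $\cos\theta_j$ equal $\pm1+O((y-y_a)^2)$, so all $2\times2$ minors vanish to second order, and the orders are $(0,2,2)$. At $y=-1$ the rank is $1$ by \eqref{eq:DTS} and \eqref{eq:jacobi}, and $\Delta$ has an exactly double zero by (i). The zero $-c_0/c_1<-1$, which is present if $c_1>0$, is simple. This proves (iv).
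\end{proof}

We count the triples by means of lattices over $\R[t]$. Let $\mathcal V$ be the quadratic space over $\R(t)$ with basis $v_1,\dots,v_4$ and Gram matrix $\operatorname{diag}(\Gamma,\Delta)$. Let $L$ be the $\R[t]$-span of $v_1,v_2,v_3$. A lattice of rank four in $\mathcal V$ is \emph{unimodular} if its Gram matrix is polynomial with nonzero constant determinant. We need two known facts.
\begin{itemize}
\item A symmetric matrix over $\R[t]$ which is positive semidefinite on $\R$, and whose determinant is a nonzero square, equals $Q^TQ$ for a square matrix $Q$ over $\R[t]$ \cite{HS}.
\item A lattice is determined by its completions at the primes of $\R[t]$, and these can be altered arbitrarily at finitely many primes \cite[\S81]{OM}.
\end{itemize}

\begin{lemma}\label{lem:lattices}
Assume \eqref{eq:triangle}. The triples with Gram matrix $\Gamma$, modulo $SO(4)$, correspond bijectively to the unimodular lattices $\Lambda\supset L$. The number of possible completions of $\Lambda$ is $1$ at a linear prime. At a quadratic prime it is $\mu+1$, $2$ or $\infty$, according as the orders of the invariant factors of $\Gamma$ are $(0,0,\mu)$, $(0,1,1)$ or $(0,2,2)$.
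\end{lemma}

\begin{proof}
A triple defines an isometry from $\mathcal V$ to $\HH\otimes\R(t)$. It sends $v_k$ to $P_k$, and $v_4$ to the cross product of $P_1,P_2,P_3$. Let $\Lambda$ be the preimage of $\HH[t]$. Two triples give the same $\Lambda$ if and only if they differ by a special orthogonal matrix with polynomial entries. Such a matrix is bounded on $\R$, hence constant. By the first fact, every unimodular lattice is isometric to $\HH[t]$, and we are free to choose the orientation of the isometry. This proves the bijection.

At a linear prime, $\mathcal V$ has an orthonormal basis over $\R((\eps))$, since a nonnegative rational function is a square in this field. A vector has integral norm exactly when its coordinates are integral. So there is exactly one unimodular lattice, and it contains $L$.

At a quadratic prime the completed ring is $\C[[\eps]]$, where all units are squares. So $L$ has an orthogonal basis $w_1,w_2,w_3$ whose squared norms are the powers of $\eps$ given by the orders. We rescale $v_4$ to a vector $w_4$ with $|w_4|^2=1$. Recall that a unimodular sublattice of $\Lambda$ splits off orthogonally.

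\emph{Orders $(0,0,\mu)$.} After splitting off $w_1$ and $w_2$, a hyperbolic plane remains. Take isotropic $f,g$ in it with $\langle f,g\rangle=1$. Its unimodular lattices are spanned by $\eps^nf$ and $\eps^{-n}g$, with $n\in\Z$. We have $w_3=\alpha f+\beta g$ with $\operatorname{ord}\alpha+\operatorname{ord}\beta=\mu$. This vector lies in the lattice if and only if $-\operatorname{ord}\beta\le n\le\operatorname{ord}\alpha$, which gives $\mu+1$ choices.

\emph{Orders $(0,1,1)$.} After splitting off $w_1$, a unimodular lattice $\Lambda'$ of rank three remains. It must contain the isotropic vectors $f,g=w_2\pm iw_3$, which have $\langle f,g\rangle=2\eps$. Their images in $\Lambda'/\eps\Lambda'$ span a totally isotropic subspace, of dimension at most one. So $\alpha f+\beta g\in\eps\Lambda'$ for some nonzero $(\alpha,\beta)\in\C^2$. The squared norm $4\alpha\beta\eps$ is then divisible by $\eps^2$, so $\alpha\beta=0$. Therefore $\Lambda'$ is spanned either by $f/\eps,g,w_4$ or by $f,g/\eps,w_4$.

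\emph{Orders $(0,2,2)$.} Let $\Lambda_0$ be spanned by the orthonormal vectors $w_2/\eps,w_3/\eps,w_4$. For each isotropic line $\C f$ in their complex span, choose an isotropic $g$ with $\langle f,g\rangle=1$ and a unit vector $w\perp f,g$ in that span. The lattices spanned by $f/\eps,\eps g,w$ are unimodular and pairwise different. They contain $\eps\Lambda_0$, hence $w_2$ and $w_3$.
\end{proof}

\begin{remark}\label{rem:darboux}\em
A Darboux transformation of the core at $i/\rho$ changes $\Lambda$ at the prime $1+\rho^2t^2$ and at no other prime. Indeed, it acts on the triple by the rotation $X\mapsto(1+tV')X(1+tV)^{-1}$, where $V$ and $V'$ are its vectors at the two umbilics. This rotation and its inverse are integral at all other primes, and it is not constant.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a), (b). Suppose that a trinoid exists. As $t\to\infty$, the normalized Lax matrices tend to the unit quaternions $\dd G/r_e$. Their holonomies $u_1,u_2,u_3$ around the three faces of $K$, suitably based, satisfy $u_1u_2u_3=1$. By \eqref{eq:theta} and \eqref{eq:thetavalues}, $\Re u_j=\cos\nu_j$. So the points $1,u_1,u_1u_2\in\mathbb{S}^3$ have mutual distances $\nu_j$, and \eqref{eq:triangle} holds. Lemma~\ref{lem:eight} now excludes the figure eight and the dumbbell, and Lemma~\ref{lem:gram} excludes even $m_j$.

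Conversely, assume the conditions in (a). By Lemmas~\ref{lem:gram}--\ref{lem:lattices} and the second fact, the number of trinoids is the product of the local numbers. The zero $y=-1$ contributes $2$, and so does $y=-c_0/c_1$ if $c_1>0$. A zero $y_a$ contributes $2$, $3$ or $\infty$, according to its multiplicity. All other primes contribute $1$.

(c). Let $\iota$ be the involution of the mesh that reverses each arc. It preserves the labels, exchanges the colours and reverses the orientation. With $(F,N)$, the pair $(-F\circ\iota,-N\circ\iota)$ is also a trinoid. Its flat net is $-(G+Z)\circ\iota$. So its triple is obtained by the Darboux transformation at $t=i$, followed by $P(t)\mapsto\bar P(-t)$. The second operation replaces $\Lambda$ by $J\Lambda$, where $J$ is the semilinear involution given by $t\mapsto-t$, $v_4\mapsto-v_4$, and $v_k\mapsto v_k$ for $k\le3$.

We determine the action of $J$ at a zero $y_0<0$ of $\Delta$. With $\eps=y-y_0$, the map $t\mapsto-t$ conjugates the coefficients in $\C[[\eps]]$. Diagonalizing $\Gamma$ over $\R[[\eps]]$, we choose $w_1,w_2,w_3$ fixed by $J$, with squared norms of the form $\pm\eps^n$.

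Let $y_0\ne-1$. Then $\Gamma(y_0)$ has rank $2$. Its principal $2\times2$ minors $\eta_j^2S_j^2$ are nonnegative, since $y_0>-1$ or $y_0\le-1/\kappa_j^2$ by Lemma~\ref{lem:zeros}(i). So $|w_1|^2|w_2|^2=1$, and a multiple $v$ of $v_4$ by a real unit has the same squared norm as $w_3$. The isotropic vectors $w_3\pm iv$ are fixed by $J$. Hence $J$ fixes each local lattice.

At $y_0=-1$ we have $D_1>0$, and $\Delta/\eps^2>0$ by \eqref{eq:Delta} and Lemma~\ref{lem:zeros}(i). So $|w_2|^2=|w_3|^2$. Now $J$ exchanges the isotropic vectors $w_2\pm iw_3$, and with them the two local lattices. By Remark~\ref{rem:darboux}, this undoes the effect of the Darboux transformation.

The two trinoids thus have the same lattice, and differ by a motion. So $F\circ\iota=\Sigma\circ F$ for an orientation reversing isometry $\Sigma$. The net is not planar, so $\Sigma^2$ is the identity. Since $\Sigma$ maps every ring to itself, and the rings have bounded diameter and go to infinity, $\Sigma$ is not a point reflection. It is therefore a reflection in a plane.
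\end{proof}

\subsection{Prescribed necksizes and embedded trinoids}

\begin{theorem}\label{thm:necks}
Let $m_1,m_2,m_3\ge3$ be odd, and let $\nu_1,\nu_2,\nu_3\in(0,\pi]$ satisfy \eqref{eq:triangle}. Exactly one admissible labelling of the theta graph is constant on each arc and has these necksizes. Hence the necksizes of discrete trinoids are precisely those of smooth triunduloids.
\end{theorem}

\begin{proof}
Let $r=(r_1,r_2,r_3)\in(0,1)^3$ be the labels. Since $m_k\ge3$, the equations $\sin^2\varphi_e=(1-r_e^2)/(1-\kappa_j^2)$ and $\sum\varphi_e=\pi$ have a unique real solution $\kappa_j^2<1$, with all $\varphi_e\le\pi/3$. It is continuous and increasing in $r_k$ and $r_l$. Admissibility means $\kappa_j^2\ge0$ for all $j$.

Differentiating \eqref{eq:labels} gives $\kappa\dd\arctan(\kappa\tan\varphi_e)=\dd\varphi_e+\cot\varphi_e\dd r_e/r_e$, and therefore
\[
\kappa\dd\nu=-\sum_e\cot\varphi_e\,\frac{\dd r_e}{r_e}.
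\]
So $\nu_j$ decreases strictly in $r_k$ and $r_l$. A nonzero vector in $\R^3$ has two components which are not both zero and do not have opposite signs. Applied to the difference of two labellings, this shows that $r\mapsto\nu$ is injective.

Let $\mathcal T\subset(0,\pi]^3$ be the convex set defined by \eqref{eq:triangle}. The image meets the interior of $\mathcal T$ in an open set, by invariance of domain. This set is not empty. Indeed, for $1-r_k^2=c\sin^2(\pi/2m_k)$ all $\kappa_j^2$ equal $1-c$, so $\nu_j=m_k\omega_k+m_l\omega_l$, which is an interior point for small $c$.

It remains to show that the image meets $\mathcal T$ in a relatively closed set. Take a sequence of labellings whose necksizes converge in $\mathcal T$, with a limit $r$. All $r_k\ge1/2$, since $\varphi_e\le\pi/3$. If $r_k=r_l=1$, then $\nu_j=0$. If only $r_j=1$, the necksizes are those of the figure eight obtained by contracting arc $j$, and Lemma~\ref{lem:eight} contradicts \eqref{eq:triangle}. So $r$ is an admissible labelling.
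\end{proof}

\begin{theorem}\label{thm:embedded}
Let $\nu_0=\pi-6\arctan\sqrt{3/41}\approx1.557$. For all necksizes sufficiently close to $(\nu_0,\nu_0,\nu_0)$ there is a trinoid, with $m_1=m_2=m_3=3$, whose faces form a properly embedded polyhedral surface.
\end{theorem}

\begin{proof}
We first write down the symmetric example. Put $\chi=1/\sqrt{41}$ and $a=(1-3\chi)/2$, and take the labels $r^2=33/41$ and $R^2=45/41$. Then $\kappa=3\chi$ and $\nu=\nu_0$. In coordinates $(x_1,x_2,x_3)$ consider the points and normals
\begin{align*}
U&=(0,0,a),&N_U&=(0,0,-1),\\
Q&=U+\tfrac{1-\chi}5(1,\sqrt3,-1),&N_Q&=-\tfrac15(2,2\sqrt3,3),\\
U'&=(2\chi,0,a),&N_{U'}&=(0,0,-1),\\
Q'&=(2\chi,\tfrac{\sqrt3}2a,\tfrac12a)=Q+\tfrac{11\chi-1}{20}(4,-\sqrt3,1),&N_{Q'}&=-\tfrac12(0,\sqrt3,1).
\end{align*}
Reflect them in the planes $x_2=0$ and $x_3=0$. The images of $U,Q$ form ring $0$, which lies on the boundary of the wedge $|x_2|\le\sqrt3\,x_1$. The images of $U',Q'$ form ring $1$, which is rotational about the $x_1$-axis. On each edge the mirror condition holds, and $\langle\dd F,\dd F^*\rangle$ equals $-8/41$ along the rings and $4/41$ between them. The face $UQQ'U'$ is planar with right angles at $Q$ and $U'$, and the faces crossing $x_3=0$ are isosceles trapezoids. Their side lengths give the cross ratio $-2$.

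Continue ring $1$ as an unduloid in the direction of increasing $x_1$, and rotate the whole end about the $x_3$-axis by $\pm2\pi/3$. This gives a trinoid with umbilics $\pm U$. The six faces of the first strip form an embedded annulus in $x_1\le2\chi$, so the end is embedded. For $n\ge1$, ring $n$ lies in a plane $x_1=z_n$ and has $|x_2|\le\sqrt3\,a_n/2$, where $a_n\le(1+\kappa)/2<0.74$ is its radius. We have $a_1<z_1$, and \eqref{eq:step} gives $z_2>0.5$. So these rings lie in the open wedge, and the three ends meet only along the core.

Now take a sequence of necksizes tending to $(\nu_0,\nu_0,\nu_0)$. It suffices to find embedded trinoids along a subsequence. The labels from Theorem~\ref{thm:necks} converge, and $\nu_0<2\pi/3$. Apart from $0$ and $-1$, the polynomial $\Delta$ has three simple zeros: $-c_0/c_1$ and the points where $\Theta_0=5\pi$ and $7\pi$. At a simple zero the $P_k$ are linearly independent, since otherwise $\Delta$ would vanish twice. So $\Im(\bar P_1P_2)$ and $\Im(\bar P_1P_3)$ span a degenerate plane of trace free matrices, and have exactly one common eigenline. Thus at each of these three zeros, and at $t=i$, the core has a unique Darboux transform, which depends continuously on the core. By Lemma~\ref{lem:lattices} and Remark~\ref{rem:darboux}, these four transformations act transitively on the $16$ solutions.

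Choose a core for each term of the sequence. After translations, a subsequence converges to one of the $16$ cores for the limit labels. Applying the same Darboux transformations and the same motion to all terms, we may assume that the limit is the core of the example.

A hexagonal ring has a single resonance, and we choose each $R_j$ so that $t_{R_j}$ is this resonance. The example has this property, since $\theta(-41/45)=2\pi$. Its ring $0$ is not rotational, hence irregular, and this is an open condition. So ring $1$ is the unique continuation of ring $0$. It is rotational by Lemmas~\ref{lem:rotational} and~\ref{lem:poles}, and it converges to ring $1$ of the example. Hence any fixed finite part of the net is eventually embedded. The remaining parts are unduloids which stay within distance $1$ of three diverging rays. So the whole net is eventually embedded.
\end{proof}

\subsection{More ends}

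The following is a discrete counterpart of the symmetric surfaces of \cite{G}.

\begin{theorem}\label{thm:knoids}
Let $k\ge3$, and let the core consist of $k$ arcs joining two umbilics, each with the same odd number $q\ge3$ of edges. Let all horizontal labels be equal, and likewise all vertical labels. There is a $k$-noid whose consecutive ends differ by a fixed rotation through $2\pi/k$ if and only if $\nu\le2\pi/k$.
\end{theorem}

\begin{proof}
Let $\varrho$ be the rotation about $\qk$ through $2\pi/k$. The transports along the arcs must be $P,\varrho P,\varrho^2P,\dots$ Write $P=\alpha+\beta$, where $\alpha$ has coefficients in the span of $1,\qk$ and $\beta$ in the span of $\qi,\qj$. With $D_0=(1+r^2y)^q$, the conditions on norm and trace are
\[
|\alpha|^2+|\beta|^2=D_0,\qquad|\alpha|^2+|\beta|^2\cos\frac{2\pi}k=T=D_0\cos(\pi-\theta).
\]
They determine the polynomials $|\alpha|^2$ and $|\beta|^2$. For $y\ge0$ the function $\pi-\theta$ increases from $0$ to $\nu$. So both polynomials are nonnegative for all real $t$ if and only if $\nu\le2\pi/k$. In that case each is a sum of two squares, so $\alpha$ and $\beta$ exist, and we may take $\alpha(0)=1$.

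Since $\beta=O(t^2)$, the $k$ polygons given by Lemma~\ref{lem:factor}(b) have a common endpoint. Since $q$ is odd, $T=D_0$ at $y=-1$, so the off-diagonal matrix $\beta(i)$ is singular. Hence all $\varrho^jP(i)$ preserve the same coordinate line. Remark~\ref{rem:core} gives the $k$-noid, and its symmetry follows from uniqueness.
\end{proof}

\begin{remark}\em
For $k=q=3$ and $\nu<2\pi/3$ one finds, up to rotation,
\[
\beta=\tfrac34(1-\kappa^2)\,t^2(\qi\pm t\qj),\qquad\alpha=\prod_{a=1}^3(1\pm\rho_at\qk),
\]
with three different $\rho_a>0$. The four independent signs give all $2^{9-5}=16$ trinoids of Theorem~\ref{thm:main}.
\end{remark}

\paragraph{Conclusion and open questions}
~\\

The existence problem for discrete trinoids has the same answer as the smooth one, even on the coarsest meshes. The surfaces can be computed by factoring polynomials and solving one $2\times2$ eigenvalue problem per ring.

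Our count is larger than that of Theorem~\ref{thm:smooth}. This is to be expected, since we impose no embeddedness condition, not even a local one, and smooth trinoids also admit Darboux transforms \cite{KSS}. We expect that on fine meshes one choice of lattice at the zeros in $[-1,0)$ gives the Alexandrov embedded nets, and that these converge to the smooth triunduloids. The two choices at $-c_0/c_1$, a zero which disappears in the case of equality in \eqref{eq:triangle}, should then correspond to a spherical triangle and its mirror image. We have not proved these statements.

It would also be interesting to treat nodoid ends, and trinoids in $\mathbb{S}^3$ by means of the immersion formula of \cite{BR}. For $k\ge4$ ends, Remark~\ref{rem:core} still reduces the problem to finitely many polynomial equations, but the traces no longer determine the Gram matrix.

\end{document}
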